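\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fp}{{\mathfrak p}}

\numberwithin{equation}{section}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}

\begin{document}
\title[Raising conditions and Bochner's problem]
{Raising conditions for Ruijsenaars-van Diejen operators and Bochner's problem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Tsujimoto, Vinet and Zhedanov characterized degenerate Ruijsenaars-van Diejen operators of one variable by a raising action on rational functions, and asked whether this is possible for $N\geq 2$ variables.
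We give such a characterization for every $N$, for the elliptic operator and its four degenerations.
We also prove a Bochner theorem for symmetric polynomials on the Askey-Wilson grid, in which exactly two families of operators appear.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about $q$-difference operators of several variables which are determined by their action on a filtered space of symmetric functions.

The Heun operator has the form
\begin{equation}
z(z-1)(z-a)\frac{d^2}{dz^2}+(b_2z^2+b_1z+b_0)\frac{d}{dz}+c_1z+c_0 .
\end{equation}
It raises the degree of a polynomial by at most one. Together with its confluent forms, it is characterized by this property among second order differential operators (see \cite{GVZ}).
Difference analogues have been defined by raising conditions on polynomials \cite{BVZ}, and on rational functions whose poles lie on a grid \cite{TVZ0}.

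Another source of difference analogues is the elliptic Ruijsenaars-van Diejen system of $N$ particles \cite{vD94,Rui}.
Its Hamiltonian has the form
\begin{equation}
W=\sum_{j=1}^N (A_jT_j+B_jT_j^{-1})+C, \label{eq:W}
\end{equation}
where $T_j$ replaces $z_j$ by $qz_j$.
By a {\it second order operator} we mean any operator of this form whose coefficients are meromorphic on $(\C^\times)^N$.
Takemura \cite{Tak} computed four successive degenerations $A^{\langle 1\rangle},\dots,A^{\langle 4\rangle}$ of the Hamiltonian, of which the first two go back to van Diejen \cite{vD95}.

For $N=1$, all four degenerations are now known to be Heun operators in the sense of raising conditions \cite{BVZ,TVZ1,TVZ2}.
Tsujimoto, Vinet and Zhedanov asked in \cite[section 7]{TVZ1} whether the Hamiltonians with $N\geq 2$ can also be defined in this way.
We answer this question affirmatively, and we include the elliptic Hamiltonian.

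We describe the answer for the Askey-Wilson grid $x(z)=z+z^{-1}$. Put $x_j=x(z_j)$.
Let $\cR_{m,n}$ be the space of symmetric rational functions which, in each $x_j$, are bounded at infinity and have at most simple poles at $x(\alpha q^i)$ $(0\leq i<m)$ and $x(\beta q^i)$ $(0\leq i<n)$.
The condition $W\cR_{m,n}\subset\cR_{m+1,n+1}$ is too weak when $N\geq 2$.
We require instead that each new pole comes with a zero:
\begin{equation}
W\cR_{m,n}\subset \cR_{m,n}+\prod_{j=1}^N\frac{x_j-x(\alpha q^m/t)}{x_j-x(\alpha q^m)}\,\cR_{m,n}+\prod_{j=1}^N\frac{x_j-x(\beta q^n/t)}{x_j-x(\beta q^n)}\,\cR_{m,n}.
\end{equation}
The solutions are the gauge transforms of $A^{\langle 1\rangle}$ with coupling constant $t$, together with their limiting cases.
The same condition gives the elliptic Hamiltonian on an elliptic grid, and $A^{\langle 2\rangle}$, $A^{\langle 3\rangle}$, $A^{\langle 4\rangle}$ on the $q$-linear grid (Theorems \ref{thm:RvD} and \ref{thm:lin}).
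Zeros on a $t$-shifted grid are familiar from the interpolation functions of Okounkov \cite{Ok} and Rains \cite{Ra06}.
Rains \cite{Ra20} describes the elliptic Hamiltonian by conditions on the poles and zeros of its coefficients, and our proof converts the raising condition into conditions of that kind.

The same computation of coefficients applies to operators which preserve the degree. This leads to Bochner's problem \cite{Bo} of finding the second order operators whose eigenfunctions are orthogonal polynomials.
In one variable, the answer on the Askey-Wilson grid is the Askey-Wilson operator \cite{GH,Is,VZ}.
In several variables there are classifications for differential operators \cite{KS,BOZ} and for the linear grid \cite{IX}.
We do not know of an earlier classification which covers Koornwinder's polynomials \cite{Ko}.

We assume only that the operator preserves the degree of symmetric polynomials in each variable, and that it is symmetric for some nondegenerate linear functional.
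No weight function, positivity or coupling constant is given in advance.
We show that two families occur for every $N\geq 2$ (Theorem \ref{thm:Bochner}).
They belong to Gustafson's beta integrals \cite{Gu} of type I and type II, and the second family is Koornwinder's operator.
A characterization of the Koornwinder polynomials follows (Proposition \ref{prop:Koo}).

The plan of the paper is the following.
In section \ref{sec:raise}, we formulate the raising condition and express it in terms of the coefficients.
In section \ref{sec:RvD}, we solve it and identify the Hamiltonians.
In section \ref{sec:Bochner}, we treat Bochner's problem.
In section \ref{sec:discuss}, we mention questions which remain.

\section{Raising condition with $N$ variables} \label{sec:raise}

\subsection{Coefficients of a second order operator}

We consider three grids $x(z)$.
For the {\it elliptic grid}, $0<|p|<1$ and $x(z)=x(1/z)=x(pz)$ is a meromorphic function on $\C^\times$ with two poles modulo $p^\Z$.
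For the {\it Askey-Wilson grid}, $x(z)=z+z^{-1}$ and $p=0$.
For the {\it $q$-linear grid}, $x(z)=z$.
In the last two cases $p^\Z$ means $\{1\}$.
We assume $q^n\notin p^\Z$ for $n\neq 0$, and we fix $q^{1/2}$ and $p^{1/2}$.

For the first two grids we put $\theta(z)=(z;p)_\infty(p/z;p)_\infty$, so that $\theta(z)=1-z$ if $p=0$. Then
\begin{equation}
x(z)-x(w)=\frac{\theta(zw)\theta(z/w)}{z\,d(z)d(w)}, \label{eq:xdiff}
\end{equation}
where $d$ is holomorphic on $\C^\times$ and vanishes only at the poles of $x$.

Write $x_j=x(z_j)$ and $x_j^\pm=x(q^{\pm1}z_j)$.
Let $\Lambda_n$ be the space of symmetric polynomials in $x_1,\dots,x_N$ of degree at most $n$ in each variable.
It is spanned by the products $\prod_j\varphi(x_j)$ with $\deg\varphi\leq n$, and also by those with $\varphi$ in any dense subset.

\begin{prop} \label{prop:coef}
Let $W$ be a second order operator with $W\Lambda_2\subset\Lambda_n$. Then $W$ commutes with permutations of the variables, and
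\begin{equation}
A_1=\frac{u_1-x_1^-u_0}{(x_1^+-x_1^-)(x_1^+-x_1)\prod_{k\geq 2}(x_k-x_1)}. \label{eq:coef}
\end{equation}
The coefficient $B_1$ is obtained by exchanging $x_1^+$ and $x_1^-$.
Here $u_0,u_1$ are polynomials in $x_1,\dots,x_N$, symmetric in $x_2,\dots,x_N$ and of degree at most $n-1$ in each of these variables.
If $W$ preserves $\Lambda_0$, $\Lambda_1$ and $\Lambda_2$, then $\deg_{x_1}u_0\leq N$ and $\deg_{x_1}u_1\leq N+1$.
\end{prop}
\begin{proof}
The function $\Phi(x;y,y')=W\prod_j(x_j-y)(x_j-y')$ is a polynomial in $y,y'$ with coefficients in $\Lambda_n$.
When we substitute $y'=x_1$, only the terms with $T_1^{\pm1}$ survive. Hence
\begin{equation}
\Phi(x;y,x_1)=\{a(x_1^+-y)+b(x_1^--y)\}\prod_{k\geq2}(x_k-y), \label{eq:Phi}
\end{equation}
where $a=A_1(x_1^+-x_1)\prod_{k\geq2}(x_k-x_1)$ and $b=B_1(x_1^--x_1)\prod_{k\geq2}(x_k-x_1)$.
The product in Eq.(\ref{eq:Phi}) has leading coefficient $\pm1$ in $y$. Therefore $u_0=a+b$ and $u_1=ax_1^++bx_1^-$ are polynomials, with the stated symmetry and degree in $x_k$.
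Solving for $a$ and $b$ gives the formulas.
Since $\Phi$ is symmetric, $A_j$ and $B_j$ are obtained by permuting the variables, and $C=W1-\sum_j(A_j+B_j)$ is symmetric.

The coefficient of $y^iy'^{\,l}$ in $\Phi$ is $\pm W(e_{N-i}e_{N-l})$, where $e_r$ is the elementary symmetric polynomial.
Under the last assumption, its degree in $x_1$ is at most the number of indices among $i,l$ which differ from $N$.
Thus $\Phi(x;y,x_1)$ has degree at most $N+1$ in $x_1$, and its coefficient of $y^N$ has degree at most $N$.
\end{proof}

\subsection{Raising condition}

Fix $\alpha,\beta,t\in\C^\times$ and set
\begin{equation}
\xi_i=x(\alpha q^i),\quad \eta_i=x(\alpha q^i/t),\quad \xi'_i=x(\beta^{-1}q^{-i}),\quad \eta'_i=x(t\beta^{-1}q^{-i}).
\end{equation}
In sections \ref{sec:raise} and \ref{sec:RvD} we assume that these values are finite, that the $\xi_i,\xi'_i$ $(i\in\Z)$ are pairwise distinct, and that $\eta_i\neq\xi_i$ and $\eta'_i\neq\xi'_i$ for $i\geq0$.
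For $m,n\geq0$ put
\begin{align}
& \pi_{m,n}(x)=\prod_{i=0}^{m-1}(x-\xi_i)\prod_{i=0}^{n-1}(x-\xi'_i),\qquad \cR_{m,n}=\frac{\Lambda_{m+n}}{\prod_j\pi_{m,n}(x_j)},\\
& \chi_m=\prod_{j=1}^N\frac{x_j-\eta_m}{x_j-\xi_m},\qquad \chi'_n=\prod_{j=1}^N\frac{x_j-\eta'_n}{x_j-\xi'_n}. \nonumber
\end{align}
We call a second order operator $W$ a {\it Heun operator} if
\begin{equation}
W\cR_{m,n}\subset\cR_{m,n}+\chi_m\cR_{m,n}+\chi'_n\cR_{m,n}\qquad(m,n\geq0). \label{eq:raise}
\end{equation}
The right hand side is contained in $\cR_{m+1,n+1}$, with equality for $N=1$.
In that case, dividing all functions by $x-\xi_{-1}$ gives the raising condition with two series of poles in \cite{TVZ1}.

For the elliptic and Askey-Wilson grids we set
\begin{equation}
\rho(z)=\frac{\theta(\alpha/(qz))\,\theta(\beta/(qz))}{\theta(\alpha z)\,\theta(\beta z)},\qquad v(z,w)=\frac{\theta(tzw)\theta(tz/w)}{\theta(zw)\theta(z/w)}.
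\end{equation}
Note that $\rho(1/z)=1/\rho(z/q)$.
For the $q$-linear grid we set
\begin{equation}
\rho(z)=q^{1/2}\,\frac{z-\alpha/q}{z-1/\beta}.
\end{equation}

\begin{prop} \label{prop:crit}
A second order operator is a Heun operator if and only if the following three conditions hold.

{\rm (i)} On the elliptic and Askey-Wilson grids,
\begin{equation}
A_j=\frac{\rho(z_j)P(z_j)}{\theta(z_j^2)\theta(qz_j^2)}\prod_{k\neq j}v(z_j,z_k),\qquad B_j=A_j|_{z_j\to1/z_j}, \label{eq:AB}
\end{equation}
where $P$ is holomorphic on $\C^\times$, and is a Laurent polynomial if $p=0$.
On the $q$-linear grid,
\begin{equation}
A_j=\frac{\rho(z_j)L(z_j)}{z_j^2}\prod_{k\neq j}\frac{z_j-z_k/t}{z_j-z_k},\qquad B_j=\frac{M(z_j)}{\rho(z_j/q)z_j^2}\prod_{k\neq j}\frac{z_j-tz_k}{z_j-z_k}, \label{eq:ABlin}
\end{equation}
where $L,M$ are Laurent polynomials.

{\rm (ii)} On the elliptic grid, $A_1$ is invariant under $z_1\to pz_1$. On the other grids,
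\begin{align}
& A_1,B_1=O(z_1^{2}), && A_1-qB_1=O(z_1) && (z_1\to\infty), \label{eq:growth}\\
& A_1,B_1=O(z_1^{-2}), && qA_1-B_1=O(z_1^{-1}) && (z_1\to0). \nonumber
\end{align}

{\rm (iii)} $W1\in\C+\C\chi_0+\C\chi'_0$, and $C$ has no pole along $x_1=\xi_0$ or $x_1=\xi'_0$.
\end{prop}
\begin{proof}
When we discuss poles or growth in $z_1$, the other variables are generic. We use both Eq.(\ref{eq:W}) and
\begin{equation}
Wf=(W1)f+\sum_j\{A_j(T_jf-f)+B_j(T_j^{-1}f-f)\}. \label{eq:Wf}
\end{equation}

Let $W$ be a Heun operator. For $n\geq1$, the operator
\[
\prod_j\pi_{n+1,n+1}(x_j)\circ W\circ\prod_j\pi_{n,n}(x_j)^{-1}
\]
maps $\Lambda_2$ into $\Lambda_{2n+2}$, so Proposition \ref{prop:coef} applies to it.
Put $F^+=A_1\prod_{k\geq2}(x_k-x_1)$ and $F^-=B_1\prod_{k\geq2}(x_k-x_1)$. We obtain
\begin{equation}
F^\pm=\frac{\pi_{n,n}(x_1^\pm)}{\pi_{n+1,n+1}(x_1)}\cdot\frac{u_1-x_1^\mp u_0}{(x_1^\pm-x_1^\mp)(x_1^\pm-x_1)\prod_{k\geq2}(x_k-\xi_n)(x_k-\xi'_n)}, \label{eq:Fpm}
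\end{equation}
where $u_0,u_1$ depend on $n$ and have degree at most $2n+1$ in $x_k$.
Comparing $n=1$ with $n=3$, we see that $F^\pm$ is a symmetric polynomial in $x_2,\dots,x_N$ of degree at most one in each.
Its coefficients are rational or elliptic functions of $z_1$.

Next we locate the poles in $z_1$, at points of $\C^\times$ where $x_1$ and $x_1^\pm$ are finite.
The first fraction in Eq.(\ref{eq:Fpm}) telescopes.
After division by $\rho(z_1)$ for the sign $+$, or by $1/\rho(z_1/q)$ for the sign $-$, it has poles only where $x_1\in\{\xi_{n-1},\xi_n,\xi'_{n-1},\xi'_n\}$.
These sets are disjoint for $n=1$ and $n=3$. Hence
\begin{equation}
(x_1^+-x_1^-)(x_1^+-x_1)\frac{F^+}{\rho(z_1)},\qquad (x_1^--x_1^+)(x_1^--x_1)\rho(z_1/q)F^- \label{eq:hol}
\end{equation}
are holomorphic at such points.
On the elliptic grid, Eq.(\ref{eq:raise}) does not change when $x$ is replaced by $1/(x-c)$ with generic $c$. So every point can be treated in this way.

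Now take $f=\prod_j\pi_{n,n}(x_j)^{-1}$ with $n\geq1$.
The only term of $Wf$ which can have a pole at $z_1=\alpha q^n$ is $B_1T_1^{-1}f$.
Its residue is a nonzero constant times $F^-|_{z_1=\alpha q^n}/\prod_{k\geq2}\pi_{n+1,n}(x_k)$.
By Eq.(\ref{eq:raise}), the numerator is divisible by $\prod_{k\geq2}(x_k-\eta_n)$.
Thus $F^-$ vanishes on $x_k=x(z_1/t)$ for infinitely many $z_1$ modulo $p^\Z$, and therefore for all $z_1$.
The poles at $z_1=\beta^{-1}q^{-n}$ show in the same way that $F^+$ vanishes on $x_k=x(tz_1)$.
So $F^\pm$ is a function of $z_1$ times $\prod_{k\geq2}(x_k-x(t^{\pm1}z_1))$.
Together with Eqs.(\ref{eq:xdiff}), (\ref{eq:hol}), this gives (i).

Condition (ii) on the elliptic grid is contained in Eq.(\ref{eq:Fpm}).
On the other grids, Eq.(\ref{eq:Wf}) shows that $A_1(T_1f-f)+B_1(T_1^{-1}f-f)$ is bounded as $z_1\to\infty$ for $f\in\cR_{1,1}$.
Take $f=\prod_j\varphi(x_j)$, where $\pi_{1,1}\varphi$ is a polynomial of degree at most two, chosen so that $\varphi=z^{-i}+O(z^{-3})$. For $i=1,2$ we get
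\begin{align*}
& (q^{-1}-1+O(z_1^{-2}))A_1+(q-1+O(z_1^{-2}))B_1=O(z_1),\\
& (q^{-2}-1+O(z_1^{-1}))A_1+(q^2-1+O(z_1^{-1}))B_1=O(z_1^2).
\end{align*}
The determinant of this system has a nonzero limit, and the first line of Eq.(\ref{eq:growth}) follows.
The argument at $z_1=0$ is the same, with $q$ and $q^{-1}$ exchanged.

The first part of (iii) is Eq.(\ref{eq:raise}) for $m=n=0$.
For $f=\prod_j(x_j-\xi_0)^{-1}$, the function $Wf$ and all its terms other than $Cf$ have at most a simple pole at $z_1=\alpha$.
Hence $C$ is regular there, and similarly at $z_1=1/\beta$.

Conversely, assume (i)--(iii) and let $f\in\cR_{m,n}$.
By Eq.(\ref{eq:Wf}), $Wf$ is a symmetric rational function of $x_1,\dots,x_N$.
The simple poles at $x_1=x_k$ cancel by symmetry.
On the first two grids, the simple poles at $\theta(z_1^2)=0$ cancel by invariance under $z_1\to1/z_1$, and $T_1^{\pm1}f-f$ vanishes at $\theta(qz_1^{\pm2})=0$.
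On the last two grids, $Wf$ is bounded at $z_1=0,\infty$ by (ii).

It remains to examine $z_1=\alpha q^i$ and $z_1=\beta^{-1}q^{-i}$.
At $z_1=\alpha q^i$, the coefficient $A_1$ is regular and vanishes for $i=-1$. The coefficient $B_1$ has at most a simple pole, and only for $i=0$. The coefficient $C$ is regular.
The functions $T_1f$, $f$, $T_1^{-1}f$ have at most simple poles, and only for $-1\leq i\leq m-2$, $0\leq i\leq m-1$, $1\leq i\leq m$ respectively.
So $Wf$ has at most simple poles, and only for $0\leq i\leq m$.

The pole at $\xi_m$ comes from $B_1T_1^{-1}f$ alone.
By (i), its residue is $\prod_{k\geq2}(x_k-\eta_m)/(x_k-\xi_m)$ times an element of the space $\cR_{m,n}$ in $N-1$ variables.
Restriction to $x_1=\xi_m$ maps $\cR_{m,n}$ onto that space, and $\eta_m\neq\xi_m$.
Hence $\chi_mf_1$ has the same residue for some $f_1\in\cR_{m,n}$.
The points $\beta^{-1}q^{-i}$ are handled in the same way with $A_1$ and $B_1$ exchanged, and they give $f_2\in\cR_{m,n}$.
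Then $Wf-\chi_mf_1-\chi'_nf_2\in\cR_{m,n}$.
\end{proof}

Note that (iii) determines $C$ from the $A_j,B_j$ up to an additive constant, because $\chi_0$ and $\chi'_0$ do have poles at $\xi_0$ and $\xi'_0$.

\section{Ruijsenaars-van Diejen operators as Heun operators} \label{sec:RvD}

The {\it gauge transform by} $\rho$ of a second order operator is obtained by multiplying the coefficient of $T_j$ by $\rho(z_j)$ and dividing that of $T_j^{-1}$ by $\rho(z_j/q)$.
If $g(qz)=\rho(z)g(z)$, this is conjugation by $\prod_jg(z_j)$.

For $y=(y_1,\dots,y_N)$ we write $e(y)=\sum_jy_j$ and
\begin{align}
& S_t(y)=\sum_jy_j^2+(1-t)\sum_{j<k}y_jy_k,\\
& Q(y)=S_t(y)+qS_{1/t}(y)=(1+q)\sum_jy_j^2+(1-t)(1-q/t)\sum_{j<k}y_jy_k. \nonumber
\end{align}
We will use the expansion
\begin{equation}
\frac1{1-t}\prod_{k=1}^N\frac{1-tuy_k}{1-uy_k}=\frac1{1-t}+e(y)u+S_t(y)u^2+O(u^3). \label{eq:exp}
\end{equation}

\subsection{Elliptic operator and first degeneration}

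Assume $\theta(t/q)\neq0$. Put $\gamma=\alpha\beta/q^2$ and
\begin{equation}
Y(c)=\frac{P(cq^{-1/2})}{2\theta(t)\theta(t/q)}\prod_{k=1}^Nv(cq^{-1/2},z_k).
\end{equation}

\begin{thm} \label{thm:RvD}
On the elliptic and Askey-Wilson grids, the Heun operators are, up to additive constants, exactly the gauge transforms by $\rho$ of
\begin{align}
& H=\sum_{j=1}^N\{V_j(z)T_j+V_j(z^{-1})T_j^{-1}\}+U, \label{eq:H}\\
& V_j(z)=\frac{P(z_j)}{\theta(z_j^2)\theta(qz_j^2)}\prod_{k\neq j}v(z_j,z_k), \nonumber
\end{align}
with the following $P$ and $U$.
On the elliptic grid, $P$ is holomorphic on $\C^\times$ with $P(pz)=t^{2N-2}(\alpha\beta)^{-2}z^{-8}P(z)$, and
\begin{equation}
U=Y(1)+Y(-1)+\gamma tp^{-1}\{Y(p^{1/2})+Y(-p^{1/2})\}.
\end{equation}
On the Askey-Wilson grid, $P=\sum_{i=0}^8P_iz^i$ with $t^{2N-2}P_8=\alpha^2\beta^2P_0$, and
\begin{equation}
U=Y(1)+Y(-1)-\gamma P_0Q(x)-\Big(\gamma P_1+\frac{t^{2N-2}P_7}{q^3\gamma}\Big)e(x).
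\end{equation}
\end{thm}
\begin{proof}
We apply Proposition \ref{prop:crit}.
For $p\neq0$ we have $\theta(pz)=-\theta(z)/z$. Under $z\to pz$, the functions $\rho(z)$, $1/(\theta(z^2)\theta(qz^2))$ and $v(z,w)$ are therefore multiplied by $(\alpha\beta)^2(pq)^{-2}$, $p^2q^2z^8$ and $t^{-2}$.
For $p=0$, the bounds on $A_1$ in Eq.(\ref{eq:growth}) say that $P$ is a polynomial of degree at most $8$. The coefficients of $z_1^2$ in $A_1$ and $B_1$ at infinity are then $t^{2N-2}P_8/(q\alpha\beta)$ and $\gamma P_0$.
In both cases, (ii) is equivalent to the stated condition on $P$.

It remains to show that $C=U$ satisfies (iii). It has no pole at $\xi_0$ or $\xi'_0$.
As is usual for operators of Macdonald type, we evaluate $\sum_j(A_j+B_j)$ by residues. Consider
\begin{equation}
\omega=\frac{(p;p)_\infty^2\,\rho(z)P(z)}{\theta(t)\theta(qz^2)\theta(tz^2)}\prod_{k=1}^Nv(z,z_k)\,\frac{dz}z .
\end{equation}
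This is a meromorphic form on $\C^\times/p^\Z$ if $p\neq0$, and on the Riemann sphere if $p=0$.

Its residues at $z_j$ and $1/z_j$ are $-A_j$ and $-B_j$.
Those at $1/\alpha$ and $1/\beta$ are constant multiples of $\chi_0$ and $\chi'_0$.
Those at the zeros of $\theta(tz^2)$ are constants, because $v(z,w)$ does not depend on $w$ there.
At $z=\pm q^{-1/2}$ we have $\rho=1$, and the residue is $-Y(\pm1)$.
If $p\neq0$, the remaining poles are $z=\pm p^{1/2}q^{-1/2}$.
There $\rho=\alpha\beta/(pq)$ and $\theta(tz^2)=-(q/t)\theta(t/q)$, and the residue is $-\gamma tp^{-1}Y(\pm p^{1/2})$.

If $p=0$, the remaining poles are $0$ and $\infty$, and
\[
v(z,z_k)=\frac{1-tzx_k+t^2z^2}{1-zx_k+z^2}.
\]
Put $\kappa=\alpha+\beta-q/\alpha-q/\beta$.
By Eq.(\ref{eq:exp}) and the relation between $P_8$ and $P_0$, we have, up to constants,
\begin{align}
& \mathop{\rm Res}_{z=0}\omega=\gamma P_0S_t(x)+\gamma(P_1+\kappa P_0)e(x),\\
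& \mathop{\rm Res}_{z=\infty}\omega=q\gamma P_0S_{1/t}(x)+\Big(\frac{t^{2N-2}P_7}{q^3\gamma}-\gamma\kappa P_0\Big)e(x). \nonumber
\end{align}
In both cases the residue theorem gives $\sum_j(A_j+B_j)+U\in\C+\C\chi_0+\C\chi'_0$.
\end{proof}

To recover the Hamiltonians, take
\begin{equation}
P(z)=\prod_{n=1}^8\theta(q^{1/2}h_nz),\qquad \alpha\beta=q^2t^{N-1}(h_1\cdots h_8)^{1/2}.
\end{equation}
Up to an additive constant, Eq.(\ref{eq:H}) is then the Ruijsenaars-van Diejen operator if $p\neq0$, and $A^{\langle1\rangle}$ if $p=0$.
In the notation of \cite[section 4]{Tak}, our $z_j,q,p,t,h_n$ are $e^{-2\pi iz_j}$, $e^{-2\pi a_-}$, $e^{-2\pi a_+}$, $e^{2\pi i\mu}$, $e^{2\pi i\tilde h_n}$.
Only the product $\alpha\beta$ is prescribed. So the assumptions on the grid can be met whenever $t\notin p^\Z$ and $t^{N-1}(h_1\cdots h_8)^{1/2}\notin q^\Z p^\Z$.

Note that a sum of Heun operators with different values of $t$ still maps $\cR_{m,n}$ into $\cR_{m+1,n+1}$.
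This is why the zeros in Eq.(\ref{eq:raise}) are needed for $N\geq2$.

\subsection{Second, third and fourth degenerations}

In this subsection $\gamma=t^{1-N}\alpha\beta$.

\begin{thm} \label{thm:lin}
On the $q$-linear grid, the Heun operators are, up to additive constants, exactly the gauge transforms by $\rho$ of
\begin{align}
H={}&\sum_{j=1}^N\Big\{\frac{L(z_j)}{z_j^2}\prod_{k\neq j}\frac{z_j-z_k/t}{z_j-z_k}\,T_j+\frac{M(z_j)}{z_j^2}\prod_{k\neq j}\frac{z_j-tz_k}{z_j-z_k}\,T_j^{-1}\Big\} \label{eq:Hlin}\\
&-q^{-1/2}\{L_4Q(z)+(qL_3+M_3)e(z)\} \nonumber\\
&-q^{-1/2}\{\gamma L_0Q(z^{-1})+(\gamma L_1+q\gamma^{-1}M_1)e(z^{-1})\}, \nonumber
\end{align}
where $L=\sum_{i=0}^4L_iz^i$ and $M=\sum_{i=0}^4M_iz^i$ satisfy $L_4=M_4$ and $\gamma L_0=\gamma^{-1}M_0$.
\end{thm}
\begin{proof}
We have $\rho(\infty)=q^{1/2}$ and $\rho(0)=q^{-1/2}\alpha\beta$. Hence Eq.(\ref{eq:growth}) is equivalent to the stated conditions on $L$ and $M$.
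The coefficients $A_j$ and $B_j$ in Eq.(\ref{eq:ABlin}) are the residues at $z=z_j$ of
\[
\frac{\rho(z)L(z)}{(1-1/t)z^3}\prod_{k=1}^N\frac{z-z_k/t}{z-z_k}\,dz,\qquad \frac{M(z)}{(1-t)\rho(z/q)z^3}\prod_{k=1}^N\frac{z-tz_k}{z-z_k}\,dz .
\]
The residues at $1/\beta$ and at $\alpha$ are multiples of $\chi'_0$ and $\chi_0$. Those at $0$ and $\infty$ are found from Eq.(\ref{eq:exp}).
Modulo $\C+\C\chi_0+\C\chi'_0$ we obtain
\begin{align*}
\sum_jA_j\equiv{}& q^{1/2}\{L_4S_{1/t}(z)+(L_3+(1/\beta-\alpha/q)L_4)e(z)\}\\
&+q^{-1/2}\gamma\{L_0S_t(z^{-1})+(L_1+(\beta-q/\alpha)L_0)e(z^{-1})\},\\
\sum_jB_j\equiv{}& q^{-1/2}\{M_4S_t(z)+(M_3+(\alpha-q/\beta)M_4)e(z)\}\\
&+q^{1/2}\gamma^{-1}\{M_0S_{1/t}(z^{-1})+(M_1+(1/\alpha-\beta/q)M_0)e(z^{-1})\}.
\end{align*}
The sum is the negative of the last two lines of Eq.(\ref{eq:Hlin}). So condition (iii) of Proposition \ref{prop:crit} holds.
\end{proof}

The three remaining operators of \cite[section 4]{Tak} are cases of Eq.(\ref{eq:Hlin}), where now our $z_j$ is $e^{2\pi iz_j}$.
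The choice
\begin{equation}
L=\prod_{n=1}^4(z-l_nq^{-1/2}),\quad M=\prod_{n=1}^4(z-h_nq^{1/2}),\quad \gamma L_0=\prod_{n=1}^4(h_nl_n)^{1/2}
\end{equation}
gives the second degeneration in the form $\tilde A^{\langle2\rangle}$.

If $L_0=M_0=0$ and $L_1M_1\neq0$, then $\gamma$ is free and the coefficient of $e(z^{-1})$ can take any value.
The third degeneration is the gauge transform by $1-l_4q^{-1/2}/z$ of the case
\begin{equation}
L=z\prod_{n=1}^3(z-l_nq^{-1/2}),\qquad M=z(z-l_4q^{1/2})\prod_{n=1}^2(z-h_nq^{1/2}).
\end{equation}
The fourth, in the form $\tilde A^{\langle4\rangle}$, is the gauge transform by the constant $q^{1/2}l_4$ of the case
\begin{equation}
L=q^{-1/2}l_3z\prod_{n=1}^2(z-l_nq^{-1/2}),\qquad M=q^{1/2}l_4z\prod_{n=1}^2(z-h_nq^{1/2}).
\end{equation}
The assumptions on the grid amount here to $t\neq1$ and $t^{N-1}\gamma\notin q^\Z$.

\section{Bochner's problem with $N$ variables} \label{sec:Bochner}

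\subsection{Operators which preserve the degree}

In this section $x(z)=z+z^{-1}$, $N\geq2$, and $q$ is not a root of unity.
Put $\Lambda=\bigcup_n\Lambda_n$ and $\sigma(z)=z-z^{-1}$.
Let $\Lambda'_n$ and $\Lambda'$ be the corresponding spaces in $x_2,\dots,x_N$.
Let $s_j$ be the substitution $z_j\to1/z_j$, and let $r_j=T_js_j$, which is $z_j\to1/(qz_j)$.
We write $\nabla_jh=(h-s_jh)/\sigma(z_j)$.

We call $F$ {\it admissible} if it is a Laurent polynomial in $z_1$ with exponents in $[-N-1,N+1]$ and coefficients in $\Lambda'_1$.
Let $F_j$ be obtained from $F=F_1$ by exchanging $z_1$ and $z_j$. For $f\in\Lambda$ set
\begin{equation}
D_Ff=\sum_{j=1}^N\frac1{\prod_{k\neq j}(x_j-x_k)}\nabla_j\Big(F_j\,\frac{T_jf-f}{\sigma(q^{1/2}z_j)}\Big). \label{eq:DF}
\end{equation}
This is the second order operator with $D_F1=0$, $B_j=s_jA_j$ and
\[
A_j=\frac{F_j}{\sigma(z_j)\sigma(q^{1/2}z_j)\prod_{k\neq j}(x_j-x_k)}.
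\]

\begin{prop} \label{prop:DF}
A second order operator preserves every $\Lambda_n$ if and only if it is $D_F+c$ with $F$ admissible and $c\in\C$.
\end{prop}
\begin{proof}
We have $x_1^+-x_1^-=(q-q^{-1})\sigma(z_1)$ and $x_1^+-x_1=(q^{1/2}-q^{-1/2})\sigma(q^{1/2}z_1)$.
So Proposition \ref{prop:coef} gives necessity, with $F$ a constant multiple of $u_1-x_1^-u_0$.
Conversely, let $f\in\Lambda_n$.
Then $D_Ff$ is symmetric and has at most simple poles at $x_j=x_k$, so it is a polynomial.
Each term of Eq.(\ref{eq:DF}) is $O(x_1^n)$ as $x_1\to\infty$.
\end{proof}

A linear functional $\cL$ on $\Lambda$ is {\it nondegenerate} if $\cL(f\Lambda)=0$ implies $f=0$.

\begin{thm} \label{thm:Bochner}
Let $F\neq0$ be admissible. Assume that there is a nondegenerate functional with $\cL(fD_Fg)=\cL(gD_Ff)$ for all $f,g\in\Lambda$.
Then one of the following holds, with a Laurent polynomial $w$.

{\rm (I)} $F=w(z_1)G$, where $G\in\Lambda'_1$, and $z^{N+1}$ or $z^{-N-1}$ occurs in $w$.

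{\rm (II)} $F=w(z_1)\prod_{k\geq2}(x(tz_1)-x_k)$, where $t\in\C^\times$ and the exponents of $w$ lie in $[-2,2]$.
\end{thm}

Both families do occur. Let $0<q<1$, and let $t\neq0$ and the $a_i$ be real with absolute value less than one.
Take $w=z^{-N-1}\prod_{i=1}^{2N+2}(1-a_iz)$ and any $G$ in case (I), and $w=z^{-2}\prod_{i=1}^4(1-a_iz)$ in case (II).
Let $\cL$ be integration over the unit torus against Gustafson's weight \cite{Gu}
\begin{equation}
\delta=\prod_j\frac{(z_j^{\pm2};q)_\infty}{\prod_i(a_iz_j^{\pm1};q)_\infty}\prod_{j<k}\frac{(z_j^{\pm1}z_k^{\pm1};q)_\infty}{(tz_j^{\pm1}z_k^{\pm1};q)_\infty}.
\end{equation}
Here products over all signs are understood, and $t$ is replaced by $0$ in case (I).
The weight is positive almost everywhere, so $\cL$ is nondegenerate.
The function $\delta A_1$ is invariant under $r_1$ and holomorphic for $1\leq|z_1|\leq1/q$, while $fT_1g-gT_1f$ changes sign under $r_1$.
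Moving the contour to $|z_1|=q^{-1/2}$ shows that their product integrates to zero, and the symmetry follows.
In case (II), $D_F$ is a constant multiple of Koornwinder's operator \cite{Ko}.

\subsection{Pearson equations}

As in one variable, we first replace the symmetry by first order equations for a functional.
Let $\cO=\C[z_1^{\pm1},\dots,z_N^{\pm1}]$, let $K$ be its field of fractions, and let $\cO^*$ be its dual space.
For $u\in\cO^*$ and $a\in\cO$ put $(au)(h)=u(ah)$. For a substitution $\phi$ put $(\phi u)(h)=u(\phi^{-1}h)$.
We call $u$ {\it torsion} if $au=0$ for some $a\neq0$.
We write $F_j^*=r_jF_j$ and $\zeta=x(q^{1/2}z_1)$.
The Laurent polynomials in $z_1$ fixed by $r_1$ form the ring $\C[\zeta]$.

\begin{prop} \label{prop:Pearson}
Under the assumptions of Theorem \ref{thm:Bochner}, there is a non-torsion $u\in\cO^*$ which changes sign under every $s_j$ and every transposition, and which satisfies
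\begin{equation}
F_j^*\,T_ju=F_ju\qquad(j=1,\dots,N). \label{eq:Pearson}
\end{equation}
\end{prop}
\begin{proof}
For $f,g\in\Lambda$ put $[f,g]=(1-r_1)(fT_1g)/\sigma(q^{1/2}z_1)$, which lies in $\C[\zeta]\otimes\Lambda'$.
The symmetry says that
\begin{equation}
\cL\Big(\sum_j\frac{\nabla_j(F_j\psi_j)}{\prod_{k\neq j}(x_j-x_k)}\Big)=0 \label{eq:div}
\end{equation}
for $\psi=[f,g]$, where $\psi_j$ is obtained from $\psi$ by exchanging $z_1$ and $z_j$.

We claim that the $[f,g]$ span $\C[\zeta]\otimes\Lambda'$.
Take distinct $y_1,\dots,y_m$ and a factorization $\prod_i(x-y_i)=\varphi_1\varphi_2$.
For $f=\prod_j\varphi_1(x_j)$ and $g=\prod_j\varphi_2(x_j)$ we have
\[
fT_1g=\varphi_1(x_1)\varphi_2(x_1^+)\prod_{k\geq2}\prod_i(x_k-y_i).
\]
As the factorization varies, the span of the $\varphi_1(x_1)\varphi_2(x_1^+)$ contains
\[
(x_1^+-x_1)\prod_{i\neq l}(x_1^++x_1-2y_i)\qquad(l=1,\dots,m).
\]
Since $x_1^++x_1=(q^{1/2}+q^{-1/2})\zeta$, the products over $i\neq l$ span the polynomials in $\zeta$ of degree less than $m$.
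As the $y_i$ vary, the products $\prod_{k\geq2}\prod_i(x_k-y_i)$ span $\Lambda'_m$.
This proves the claim, so Eq.(\ref{eq:div}) holds for all $\psi\in\C[\zeta]\otimes\Lambda'$.

Let $\Delta=\prod_{j<k}(x_j-x_k)$, let ${\rm Alt}$ be the signed sum over permutations, and define
\begin{equation}
u(h)=\cL(\Delta^{-1}{\rm Alt}(\nabla_1\cdots\nabla_Nh)).
\end{equation}
The sign properties are clear.
If $r_1h=h$, then $\nabla_2\cdots\nabla_N(Fh)$ is $F$ times a polynomial in $\zeta,x_2,\dots,x_N$.
Alternating over $x_2,\dots,x_N$ turns this polynomial into $\psi\prod_{2\leq j<k}(x_j-x_k)$ with $\psi\in\C[\zeta]\otimes\Lambda'$.
Hence $u(Fh)=0$ by Eq.(\ref{eq:div}).
This means $r_1(Fu)=-Fu$. Since $r_1u=-T_1u$, it is Eq.(\ref{eq:Pearson}) for $j=1$. The other equations follow by permutation.

Finally, $u(f\Delta z_1\cdots z_N)=N!\,\cL(f)$ for $f\in\Lambda$.
Every nonzero $a\in\cO$ divides a nonzero element of $\Lambda$, namely the product of its images under signed permutations.
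So $u$ is not torsion, because $\cL$ is nondegenerate.
\end{proof}

We also need the equation in one variable, where we omit the index $j$.

\begin{prop} \label{prop:one}
Let $w\neq0$ be a Laurent polynomial with exponents in $[-d,d]$, and put $w^*=rw$.
Let $\cE$ be the space of functionals $\nu$ on $\C[z^{\pm1}]$ with $s\nu=-\nu$ and $w^*T\nu=w\nu$.
Then $\cE$ is finite dimensional, and its quotient by the torsion elements has dimension at most $\max(d-1,0)$.
\end{prop}
\begin{proof}
We may take $d$ minimal.
An element of $\cE$ factors through $\nabla:\C[z^{\pm1}]\to\C[x]$ and satisfies $r(w\nu)=-w\nu$.
So it gives a functional on the cokernel of the map $J:\C[\zeta]\to\C[x]$, $J\psi=\nabla(w\psi)$.
For $n\geq1$, the polynomial $J\zeta^n$ has degree at most $n+d-1$, and its coefficient of $x^{n+d-1}$ is $w_dq^{n/2}-w_{-d}q^{-n/2}$.
This is nonzero for large $n$. Hence $\dim{\rm coker}\,J=d-1+\dim\ker J$, which is finite.

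If $J\psi=0$ with $\psi\neq0$, then $w\psi\nu$ changes sign under both $s$ and $r$, so it is fixed by $T$.
It therefore vanishes on $z^m$ for $m\neq0$. It also vanishes on $1$, since it changes sign under $s$.
In this case every element of $\cE$ is torsion.
\end{proof}

The next proposition will be applied first to divisors and then to torsion functionals.
For divisors it is the argument behind the Ore-Sato theorem (see \cite{Sa}).

\begin{prop} \label{prop:supp}
Let $\Z^2$, with generators $T_1,T_k$, act on a set $O$ and on an abelian group $\cT=\bigoplus_{\fp\in O}\cT_\fp$, with $T_j\cT_\fp=\cT_{T_j\fp}$.
Let $X_1=aT_1-b$ and $X_k=T_k-c$, where $a,b,c$ are endomorphisms which preserve every $\cT_\fp$.
Assume that $X_1$ commutes with $T_k$ and $c$, and that $X_k\tau_1=X_1\tau_k$ for some $\tau_1,\tau_k\in\cT$.

{\rm (a)} If $\Z^2$ acts freely on $O$, then $\tau_1\in X_1\cT$.

{\rm (b)} If the powers of $T_k$ act freely on $O$ and $\tau_k=0$, then $\tau_1=0$.
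\end{prop}
\begin{proof}
Suppose that the powers of $T_k$ act freely, and let $\tau\neq0$.
The support of $\tau$ is finite, so it contains some $\fp$ for which $T_k\fp$ is not in the support.
The component of $X_k\tau$ at $T_k\fp$ is $T_k\tau_\fp\neq0$. Thus $X_k$ is injective, which gives (b).
For (a), apply the same argument to $\cT/X_1\cT$.
This group is a direct sum indexed by the orbits of $T_1$, on which the powers of $T_k$ act freely.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Bochner}}

Assume that $F$ is not of type (II).
We show that $u$ is, up to a rational factor and torsion, an alternating tensor of solutions in one variable. Counting those solutions then gives type (I).

Write $F=w(z_1)G$, where no irreducible factor of $G$ involves $z_1$ alone, and put $G^*=r_1G$ and $R_j=F_j/F_j^*$.
The image of $u$ in $\cM=\cO^*\otimes_\cO K$ is nonzero and satisfies $T_ju=R_ju$. Since the $T_j$ commute,
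\begin{equation}
T_kR_1/R_1=T_1R_k/R_k. \label{eq:cocycle}
\end{equation}

{\it Step 1. Prime factors.}
A prime is an irreducible element of $\cO$ up to units.
Let $\Gamma(\fp)\subset\Z^N$ be generated by the differences of the exponents of $\fp$.
Since $q$ is not a root of unity, $T_1^{n_1}\cdots T_N^{n_N}$ fixes $\fp$ if and only if $(n_1,\dots,n_N)$ is orthogonal to $\Gamma(\fp)$.
By an orbit we mean an orbit under all the $T_j$.
We claim that a prime $\fp$ which involves $z_1$ and divides $GG^*$ is of one of two kinds.

(a) $\Gamma(\fp)$ has rank at least two. Then its projection to the coordinates $1,k$ has rank two for some $k$, and $T_1,T_k$ generate a free action of $\Z^2$ on the orbit of $\fp$.

(b) $\fp=z_1^mz_k-c$ with $|m|\geq2$, and no prime in its orbit divides $F_kF_k^*$.

Indeed, if $\Gamma(\fp)$ has rank one, then $\fp$ is a binomial which involves $z_1$ and some $z_k$.
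The polynomials $F_1$ and $F_1^*$ are fixed by $s_2,\dots,s_N$, and their exponents in $z_k$ lie in $[-1,1]$.
Since $s_k\fp$ is a different prime factor, $z_k$ occurs in $\fp$ with exponent $\pm1$.
No third variable occurs, because it would produce four distinct factors involving $z_k$.
So $\fp=z_1^mz_k-c$.
If $|m|=1$, then $F$ vanishes on $x_k=x(tz_1)$ for some $t$, and admissibility makes $F$ of type (II).
Hence $|m|\geq2$.
The same exponent argument in the variable $z_1$ shows that such a prime cannot divide $F_kF_k^*$.

{\it Step 2. The rational factor.}
Take divisors in Eq.(\ref{eq:cocycle}), and apply Proposition \ref{prop:supp} with $X_j=T_j-1$ on each orbit from Step 1.
Primes which do not involve $z_1$ cancel in $G/G^*$.
We obtain $\Omega\in K^\times$, composed of primes in orbits of kind (a), such that
\begin{equation}
{\rm div}(G/G^*)=(T_1-1)\,{\rm div}\,\Omega.
\end{equation}
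The left hand side changes sign under $r_1$, and $r_1(T_1-1)=-(T_1-1)s_1$.
Since $T_1-1$ is injective on divisors composed of primes involving $z_1$, the quotient $s_1\Omega/\Omega$ is a unit.
It equals $1$ at $z_1=\pm1$, so it is an even power of $z_1$.
After multiplying $\Omega$ by a power of $z_1$, we have $s_1\Omega=\Omega$.

Now $G/G^*$ and $T_1\Omega/\Omega$ both equal $1$ at $z_1=\pm q^{-1/2}$, so their quotient is $(qz_1^2)^l$ for some $l\in\Z$.
Replace $G,w$ by $z_1^{-l}G,z_1^lw$. Then
\begin{equation}
G/G^*=T_1\Omega/\Omega. \label{eq:Omega}
\end{equation}
The right hand side has a finite nonzero limit as $z_1\to\infty$.
So the extreme exponents of $z_1$ in $G$ are $\pm g$ for some $g\geq0$, and the exponents of $w$ lie in $[-d,d]$ with $d=N+1-g$.
Let $\cE$ be the space in Proposition \ref{prop:one} for this $w$.

{\it Step 3. Reduction to one variable.}
Put $K'=\C(z_2,\dots,z_N)$.
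Let $\cM'$ be the localization of $\cO^*$ at the nonzero Laurent polynomials in $z_2,\dots,z_N$.
It is a module over the principal ideal domain $K'[z_1^{\pm1}]$.
Its torsion submodule is the kernel of $\cM'\to\cM$, and it is the direct sum of its primary parts, indexed by the primes involving $z_1$.

Write $\Omega=a/b$ with coprime $a,b\in\cO$.
Multiplication by $a$ is injective on $\cO$, hence surjective on $\cO^*$. Choose $u'\in\cO^*$ with $au'=bu$.
By Eqs.(\ref{eq:cocycle}), (\ref{eq:Omega}), the function $R'_k=R_k\Omega/T_k\Omega$ is fixed by $T_1$ for $k\geq2$, so it lies in $K'$.
Set
\[
X_1=w^*(z_1)T_1-w(z_1),\qquad X_k=T_k-R'_k,\qquad \tau_j=X_ju'\in\cM'.
\]
Then $X_k\tau_1=X_1\tau_k$. From Eqs.(\ref{eq:Pearson}), (\ref{eq:Omega}) we find
\begin{equation}
G^*\,b\,(T_1a)\,\tau_1=0,\qquad F_k^*\,b\,(T_ka)\,\tau_k=0.
\end{equation}
Thus $\tau_1$ is supported on the orbits from Step 1. On an orbit of kind (b), the corresponding $\tau_k$ has no component.
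Proposition \ref{prop:supp} gives $\tau_1=X_1\tau$ for a torsion element $\tau$.

Applying $r_1$ to the equation $X_1y=0$ shows that $\ker X_1$ is stable under $s_1$.
So $y=(1-s_1)(u'-\tau)/2$ satisfies $X_1y=0$ and $s_1y=-y$, and its image in $\cM$ is $u/\Omega$.
After multiplication by a nonzero Laurent polynomial in $z_2,\dots,z_N$, it is represented by some $y_0\in\cO^*$ which satisfies both equations in $\cO^*$.
Pairing $y_0$ with any Laurent polynomial in $z_2,\dots,z_N$ then gives an element of $\cE$.
Moreover $a_1u=b_1y_0$ in $\cO^*$ for some nonzero $a_1,b_1\in\cO$.

Let $a_j$ be obtained from $a_1$ by exchanging $z_1$ and $z_j$, and put $u_0=a_1\cdots a_Nu$.
Pair $u_0$ with Laurent polynomials in all variables but one.
By the previous paragraph and the antisymmetry of $u$, the resulting functionals lie in one finite dimensional subspace $\cE'$ of $\C[z^{\pm1}]\cE$.
So $u_0$ factors through $(\C[z^{\pm1}]/\cE'^\perp)^{\otimes N}$, that is,
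\begin{equation}
u_0\in\cE'^{\otimes N}. \label{eq:tensor}
\end{equation}

{\it Step 4. Counting solutions.}
Let $\nu_1,\dots,\nu_h\in\cE$ represent a basis modulo torsion.
They are linearly independent over $\C(z)$ modulo torsion.
Indeed, they all satisfy $T\nu=(w/w^*)\nu$. A shortest relation with one coefficient equal to $1$ would therefore have $T$-invariant, hence constant, coefficients.
It follows that the $z^m\nu_i$ are independent over $\C$, and that the tensors $\nu_I=\nu_{i_1}\otimes\dots\otimes\nu_{i_N}$ are independent over $K$ in $\cM$.

By Eq.(\ref{eq:tensor}), $u=\sum_If_I\nu_I$ in $\cM$ with $f_I\in K$.
Eq.(\ref{eq:Pearson}) gives
\[
T_jf_I=R_j\,\frac{w^*(z_j)}{w(z_j)}\,f_I .
\]
A rational function fixed by all $T_j$ is constant. Hence $f_I=c_If$ with $c_I\in\C$, not all zero, and $T_1f/f=G/G^*$.

Since $u$ is alternating, the transposition of $z_1$ and $z_k$ sends $f$ to $\pm f$.
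If the sign is minus, then $f$ has odd order along $z_1=z_k$.
By Step 1, no prime in the orbit of $z_1-z_k$ occurs in $G/G^*$.
So $f$ would have the same odd order along $z_1=q^nz_k$ for every $n$, which is impossible.
Thus $f$ is symmetric and $(c_I)$ is a nonzero alternating tensor. This requires $h\geq N$.

Proposition \ref{prop:one} now gives $N\leq d-1=N-g$.
Hence $g=0$ and $G\in\Lambda'_1$.
The same inequality shows that the exponents of $w$ are not contained in $[-N,N]$. So $F$ is of type (I). \qed

\subsection{Koornwinder polynomials}

For partitions with at most $N$ parts, write $\mu\leq\lambda$ if $\mu_1+\dots+\mu_i\leq\lambda_1+\dots+\lambda_i$ for all $i$.
Let $m_\lambda$ be the monomial symmetric polynomial in $x_1,\dots,x_N$.

\begin{prop} \label{prop:Koo}
Let the polynomials $K_\lambda=m_\lambda+\sum_{\mu<\lambda}c_{\lambda\mu}m_\mu$ be pairwise orthogonal for a functional $\cL$, with $\cL(K_\lambda^2)\neq0$.
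Assume that they are eigenfunctions of a second order operator $D$ with distinct eigenvalues.
Then $D=D_F+c$ with $F$ of type {\rm (II)}.
\end{prop}
\begin{proof}
The $K_\lambda$ with $\lambda_1\leq n$ form a basis of $\Lambda_n$, so $D=D_F+c$ by Proposition \ref{prop:DF}.
The functional is nondegenerate and $D$ is symmetric for it. Suppose that $F$ is of type (I).

The operator $D$ also preserves the filtration by total degree.
By Eq.(\ref{eq:Phi}), $u_0$ and $u_1$ have total degree at most $N$ and $N+1$.
Since $z^{N+1}$ or $z^{-N-1}$ occurs in $w$, the polynomial $G$ is constant.
Then the part of degree $i$ of $D_Fe_i$ is a constant, independent of $i$, times
\[
\sum_j\frac{x_j^N}{\prod_{k\neq j}(x_j-x_k)}\frac{\partial e_i}{\partial x_j}=e_i .
\]
This identity is Lagrange interpolation for $y^N-\prod_j(y-x_j)$.
So $K_{(1)}$ and $K_{(1,1)}$ have the same eigenvalue, which is a contradiction.
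\end{proof}

Distinct eigenvalues determine the eigenfunctions. So the $K_\lambda$ are the Koornwinder polynomials, where some of the parameters $a_1,\dots,a_4$ may be $0$ or $\infty$.

\section{Discussion} \label{sec:discuss}

A single raising condition defines the Ruijsenaars-van Diejen operator of $N$ variables and its four degenerations.
We have assumed that the two series of poles do not meet. The resonant case $\alpha\beta\in q^\Z p^\Z$ needs a separate formulation.
It is also natural to ask whether the higher commuting operators are characterized by raising conditions of higher order.

Theorem \ref{thm:Bochner} concerns the Askey-Wilson grid and the degree in each variable.
If only the total degree is preserved, then $F$ may have higher degree in $x_2,\dots,x_N$, and Step 1 of the proof no longer applies.
On the $q$-linear grid the symmetries $s_j$ are absent, and further binomial factors are possible.
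We leave the classification in these two settings open.

\end{document}
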